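# Subdominant eigenvalues of the random walk on a large finite percolation cluster above the threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the hopping transition matrix of a random walk on a bond percolation cluster of exactly $S$ sites, in every dimension $d\ge2$ and at every $p_c<p<1$. Mukherjee, Nakanishi and Fuchs predicted that its second largest eigenvalue obeys $|\ln\lambda_1|\sim S^{-2/d}$. We prove this law, determine its amplitude, and extend it to each subdominant eigenvalue. For both the blind and the myopic ant, $S^{2/d}|\ln\lambda_k|$ converges to the diffusion constant of the ant times the $k$th Neumann eigenvalue of the Wulff crystal. The main step is to show that conditioning on the size creates no dangling end or bottleneck able to carry a slower mode.

## I. INTRODUCTION

A random walk on a percolation cluster is the standard model of diffusion in a disordered solid. On a finite cluster, the approach to equilibrium is governed by the largest eigenvalues $1=\lambda_0>\lambda_1\ge\lambda_2\ge\cdots$ of the hopping matrix. Mukherjee, Nakanishi and Fuchs [1] proposed a scaling form for $\lambda_1$ in terms of the cluster size $S$. It gives $|\ln\lambda_1|\sim S^{-d_w/d_f}$ at $p_c$ and $|\ln\lambda_1|\sim S^{-2/d}$ above $p_c$. They tested the first law numerically, while the second lay beyond the sizes available to them.

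Here we treat the second law. We consider bond percolation $\omega$ on $\mathbb Z^d$ with $p_c<p<1$, and write $\theta$ for the density of the infinite cluster $C_\infty$. Let $V$ be the cluster of the origin, and put
$$q_n=P(|V|=n),\qquad P_S=P(\,\cdot\mid |V|=S).$$
The blind ant crosses each open edge at its position with probability $1/2d$ and otherwise stays put. The myopic ant chooses uniformly among those edges.

The critical regime has recently seen great progress. The walk has a scaling limit on the triangular lattice [2] and in high dimensions [3,4], where mixing times also converge [4]. Above $p_c$, the spectral gap is known to have order $r^{-2}$ for the largest cluster in a prescribed box of side $r$ [5–8], and homogenization is understood quantitatively [9].

These supercritical results do not apply under $P_S$. The conditioning has probability $\exp(-cS^{(d-1)/d})$, and the cluster makes its own boundary. Its mass is known to fill a convex body $\Omega$, the Wulff crystal [10,11]. This does not control the gap, because a dangling chain of length $S^{1/d}$ already relaxes as slowly as the whole crystal. We know of no earlier proof even of the exponent $2/d$ under $P_S$.

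Normalize $\Omega$ to have volume $1/\theta$, and let $0=\mu_0<\mu_1\le\cdots$ be the eigenvalues of its Neumann Laplacian. Let $D>0$ be the diffusion constant on $C_\infty$ of the walk that crosses each open edge at rate one.

**Theorem.** *Let $d\ge2$, $p_c<p<1$ and $k\ge1$. Under $P_S$, as $S\to\infty$,*
$$S^{2/d}\,|\ln\lambda_k|\longrightarrow \frac{D\,\mu_k}{z}\qquad\text{in probability}.\tag{1}$$
*Here $z=2d$ for the blind ant, and $z=E[\deg 0\mid 0\in C_\infty]$ for the myopic ant. For $k=1$ the convergence also holds in mean.*

The simulations in [1] used site clusters. We use bonds, for which the Wulff theorem is available. We keep $p$ fixed and make no claim about the crossover as $p\downarrow p_c$.

Several ingredients are adapted from earlier work. Cutting off a weakly attached part is the usual comparison for almost minimal surfaces [12]. Joining clusters that touch often, by sprinkling extra edges, follows [8,13,14]. The switching of leaves in the Appendix follows the pattern method of [15].

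Section II collects the estimates we use. Section III bounds the defects of the conditioned cluster, and Sec. IV excludes dangling ends and bottlenecks. The Theorem is proved in Sec. V and summarized in Sec. VI. A ratio estimate for $q_n$ is proved in the Appendix.

## II. HOPPING MATRIX AND PERCOLATION ESTIMATES

### A. Basic properties

Both ants satisfy detailed balance. Put $z_x=2d$ for the blind ant and $z_x=\deg x$ for the myopic ant. Then $1-\lambda_k$ is the $k$th min–max value, counted from zero, of
$$\frac{\mathcal E(f)}{\sum_{x\in V}z_xf(x)^2},\qquad \mathcal E(f)=\sum_{xy\subset V,\ xy\text{ open}}(f(x)-f(y))^2 .$$
Testing with centered coordinate functions gives $1-\lambda_1\le CS^{-2/d}$ for every cluster. Convergence in mean therefore follows from convergence in probability.

### B. Known results

Write $\beta=(d-1)/d$. Distances are in the maximum norm, and *open distance* means graph distance along open edges. A cluster in a box is a component of the open subgraph induced on that box. It is *crossing* if it meets all faces.

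**(K1)** [10,11] For some $\tau>0$, $\ln P(n\le|V|<\infty)\sim-\tau n^\beta$. Conditionally on this event, the measure $n^{-1}\sum_{x\in V}\delta_{x/n^{1/d}}$ is within bounded-Lipschitz distance $\epsilon$ of a translate of $\theta1_\Omega\,dx$, except with probability $e^{-c(\epsilon)n^\beta}$.

**(K2)** [15–17] We have $q_n\ge e^{-Cn^\beta}$, $q_{n+m}/(n+m)\ge c\,q_nq_m/(nm)$, and $q_{n+1}/q_n\to1$.

**(K3)** [18] Consider a cube of side $r$. Except with probability $e^{-c(\epsilon)r^{d-1}}$, its largest cluster has density within $\epsilon$ of $\theta$ and every other cluster has density below $\epsilon$. If $C\ln r\le u\le r$, then except with probability $e^{-cu}$ it has a crossing cluster and no other cluster of diameter at least $u$.

**(K4)** [6,7] Except with probability $e^{-r^c}$, the largest cluster in this cube satisfies $\min_a\sum(f-a)^2\le Cr^2\mathcal E(f)$, with both sides restricted to that cluster.

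**(K5)** [19,20] The rate-one walk on $C_\infty$ obeys a quenched invariance principle with covariance $2Dt$ times the identity. With $\chi$ ranging over bounded local functions and $\chi_x$ denoting the translate of $\chi$ by $x$,
$$\theta D|\xi|^2=\inf_\chi E\Big[1_{0\in C_\infty}\sum_i\omega(0,e_i)(\xi_i+\chi_{e_i}-\chi_0)^2\Big].$$

By (K1), for each $\eta>0$ some $n'\in[(1-\eta)n,n]$ has $\ln q_{n'}\ge-(\tau+o(1))n^\beta$. By (K2), adding the other $n-n'$ vertices costs at most $C(\eta n)^\beta+C\ln n$. Hence
$$\ln q_n\sim-\tau n^\beta .\tag{2}$$
In particular, the shape statement in (K1) holds under $P_S$. We call the translate of $S^{1/d}\Omega$ that it provides the *crystal*. Its position can be chosen among polynomially many possibilities, which is harmless in all the union bounds below.

### C. Blocks, cells and cubes

Set
$$N=S^{1/d},\quad \ell=\lceil\ln^2S\rceil,\quad s=\ell^{3d^2},\quad L\sim e^{(\ln S)^{1/3}},\quad M=N/L,$$
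with $L$ a multiple of $\ell$. Every fixed power of $s$ is $L^{o(1)}$, and every fixed power of $L$ is $S^{o(1)}$. Let $\Lambda=[-4S,4S]^d$ and $\epsilon_1=3^{-d}/10$. Fix $p_0\in(p_c,p)$, and couple $\omega$ with a configuration $\omega_0\subset\omega$ of parameter $p_0$ and infinite-cluster density $\theta_0$.

Tile the lattice by *blocks* of a large fixed side $b$, by *cells* of side $\ell$, and by *cubes* of side $L$. We write $rQ$ for the concentric $r$-fold enlargement of $Q$.

- A block $B$ is *good* if $3B$ has exactly one $\omega$-cluster of diameter at least $b/2$, and this cluster meets all $3^d$ blocks of $3B$.
- A cell $F$ is *good* if each of $\omega$ and $\omega_0$ has exactly one cluster of diameter at least $\ell/2$ in $3F$, and the $\omega_0$-cluster has $(1\pm\epsilon_1/2)\theta_0\ell^d$ vertices in each cell of $3F$. These $\omega_0$-clusters intersect for adjacent good cells.
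- A *giant* of a cube $Q$ is an $\omega_0$-cluster in $3Q$ of density at least $(1-\epsilon_1)\theta_0$. Two cubes sharing a face form a *sound pair* if each has exactly one giant and these intersect.
- A cube $Q$ is *perfect* if all cells of $5Q$ are good, (K4) holds in $5Q$, and every box in $5Q$ with sides at least $\ell$ has a crossing $\omega$-cluster and no other of diameter at least $\ell/2$.

By (K3) and (K4), a cell is bad or a cube is imperfect with probability at most $e^{-c\ell}$. (Elongated boxes are covered by overlapping ones of side $\ell$.) A pair is unsound with probability at most $e^{-cL^{d-1}}$.

Let $\mathcal B$ be the union of the $*$-connected components of bad blocks that meet $\Lambda$ and have at least $\ell$ blocks. Each smaller component is surrounded by a connected shell of good blocks. Following these shells, as in [21], gives the following fact.

**(F)** If a lattice path in $\Lambda$ avoids $\mathcal B$, then one open cluster in its $\ell^2$-neighborhood passes within $\ell^2$ of each of its points. This cluster contains every vertex of the path whose own cluster has diameter above $2\ell^2$.

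Let $\Gamma$ be the number of blocks in $\mathcal B$ plus the number of bad cells in $\Lambda$. At most $|\Lambda|C^n$ connected sets of $n$ blocks meet $\Lambda$. Each is entirely bad with probability at most $\epsilon(b)^n$, where $\epsilon(b)\to0$ as $b\to\infty$. For large $b$, both terms of $\Gamma$ therefore have exponential moment at most 2, and
$$P(\Gamma\ge u)\le2e^{-u/2}.\tag{3}$$

Below, "w.h.p." means with $P_S$-probability tending to one. Since $q_S\ge e^{-CN^{d-1}}$, Eq. (3) and its analogues for cubes give, w.h.p., in $\Lambda$,
$$\Gamma\le CN^{d-1},\quad\#\{\text{imperfect cubes}\}\le CN^{d-1},\quad\#\{\text{unsound pairs}\}\le CM^{d-1}.\tag{4}$$
Because $M^d\gg N^{d-1}$, we also have a law of large numbers.

**(LLN)** A property of a cube that depends on the edges within distance $O(L)$, and has $P$-probability tending to one, holds w.h.p. in all but $o(M^d)$ cubes of the crystal.

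## III. STRUCTURE OF THE CONDITIONED CLUSTER

Call the size $S$ *regular* if
$$q_{S-a}\le q_S\exp(\epsilon_0a^\beta+\ell^2)\qquad(0\le a\le\delta S).\tag{5}$$
The constant $\epsilon_0$ is fixed in Lemma 2, and $\delta$ is then fixed in the Appendix. Sections III–V assume that $S\to\infty$ through regular sizes. The Appendix shows that all large sizes are regular.

A cube is *full* if it has a giant contained in $V$. Its *halo* is the set of vertices within open distance $(3\ell)^d$ of such a giant. If a perfect cube meets $V$, then it and its neighbors are full, and its halo contains all its vertices of $V$.

### A. Interior of the crystal

**Lemma 1.** *The following hold w.h.p.*

*(a) All but $o(M^d)$ cubes of the crystal are perfect and full. They contain all but $o(S)$ vertices of $V$.*

*(b) Each compact subset of the interior of $\Omega$ contains, after rescaling, only $o(M^{d-1})$ unsound pairs.*

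*(c) For each $\delta'>0$ there is $\eta>0$ with the following property. After any $\eta M^{d-1}$ cubes are deleted, there remains a family $\mathcal N$ of full cubes, connected through sound pairs, that omits at most $\delta'M^d$ full cubes. Its halos contain all but $\delta'S$ vertices of $V$.*

*Proof.* By (LLN), nearly all cubes of the crystal are perfect and have $(\theta+o(1))L^d$ vertices in clusters of diameter above $3\ell$. In each such cube these vertices lie in a single cluster. Comparison with (K1) gives (a). It also shows that $C_\infty$ has only $o(S)$ vertices in the crystal.

For (b), shrink the crystal about an interior point by a factor in $[1-2\epsilon,1-\epsilon]$, and call the result $I$. By averaging over $\epsilon N$ equally spaced factors, we can arrange that only $o(N^{d-1})$ edges of $C_\infty$ leave $I$. Closing them changes probabilities by a factor $e^{o(N^{d-1})}$, including the choice of the edges. It produces the event $O_I$ that no vertex of $I$ is joined to infinity by edges not inside $I$.

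This event is independent of the edges inside $I$. With probability at least $1/2$, those edges form a cluster of at least $(1-C\epsilon)S$ vertices, which is finite on $O_I$. So (K1) and (2) give $P(O_I)\le q_Se^{C\epsilon N^{d-1}}$. Independently, $I$ contains more than $C'\epsilon M^{d-1}$ unsound pairs with probability at most $e^{-cC'\epsilon N^{d-1}}$. Taking $C'$ large and then $\epsilon\to0$ proves (b).

For (c), apply the relative isoperimetric inequality in a convex subset containing nearly all of $\Omega$. By (b), the largest remaining component of sound pairs omits at most $C(\eta+o(1))^{1/\beta}M^d$ of its cubes. That component contains a full cube, so all its cubes are full. Now use (a). ∎

### B. Cutting off part of the cluster

Let $G$ consist of all lattice edges, open or closed, with both ends in $V$. Call $A\subset V$ *admissible* if $V\setminus A$ contains a $G$-connected set of at least $(1-\delta)S$ vertices. A *completion* of $A$ is a pair of configurations that agrees with $(\omega_0,\omega)$ inside $A$ and has all edges leaving $A$ closed.

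Let $\mathcal Z$ be a family of cubes in $\Lambda$, with union $U$. For $A\subset V\setminus U$, let $m$ be the number of edges of $G$ from $A$ to $V\setminus(A\cup U)$, and let $m_o$ be the number of these that are open.

**Lemma 2.** *W.h.p., for every $\mathcal Z$ and every admissible $A\subset V\setminus U$, we have $|A|^\beta\le Ch$, and $A$ has a completion with $\Gamma\le Ch$. Here*
$$h=m+\ell m_o+|\mathcal Z|L^{d-1}+\ell^{2d^2}.$$

*Proof.* We may assume $A\ne\emptyset$. Let $\Sigma$ be the union of the inner vertex boundaries of the cubes of $\mathcal Z$. Let $B$ be the lattice component of $(V\setminus A)\cup\Sigma$ that contains the large set in the definition of admissibility. Put $A'=V\setminus B\supset A$ and $a=|A'|\le\delta S$. At most $Ch$ lattice edges join $A'$ to $B$.

Open all edges inside $\Sigma\cap B$. Close all edges leaving $B$ or leaving $A$. Since $V$ was connected, each open component of $B$ contains a cube boundary or an end of one of the $m_o$ edges. Opening at most $m_o+|\mathcal Z|$ further edges therefore makes $B$ a cluster. We have changed only edges touching $\Sigma$ and at most $2m_o+|\mathcal Z|$ others. Counting the preimages and comparing weights costs a factor $e^{Ch}$.

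Let $u$ be the least value of $\Gamma$ over the common completions of $A$ and $A'\setminus A$. We claim that
$$a^\beta\le C_0u+Ch,\tag{6}$$
where $C_0$ depends only on $b$ and $d$.

Each cluster in $A'$ contains an end of an edge that we closed. Clusters of diameter at most $2\ell^2$ therefore hold at most $C\ell^{2d}h\le Ch^{1/\beta}$ vertices. For any other vertex of $A'$, every axis-parallel line through it meets $\mathcal B$. Otherwise (F) would give its cluster a diameter above $S$. The Loomis–Whitney inequality now gives (6).

Fix the values of $h$, $u$, $a$ and $|B|$, and one vertex of $B$. In the modified configuration, reveal the cluster $B$ of that vertex, and replace the edges touching $B$ by independent copies. Conditionally on $B$, the result has the product law. With probability at least $(1-p)^{Ch}$, the copies between $A'$ and $B$ are all closed. We then have a common completion, so $\Gamma\ge u$. By (3), the original event has probability at most
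$$e^{Ch}\,q_{|B|}\,e^{-u/2}.$$

We have $S-a\le|B|\le S+Ch$. By (5), (6) and the ratio limit in (K2),
$$q_{|B|}\le q_S\,e^{\epsilon_0C_0u+Ch}.$$
Choose $\epsilon_0=1/(4C_0)$. The $P_S$-probability of given values $h,u$ is then at most $e^{Ch-u/4}$. Summing over $h\ge\ell^{2d^2}$ and $u\ge C'h$ proves the lemma. ∎

Suppose that $O$ is a finite union of cubes whose edge boundary satisfies $|\partial O|\le N^{d-1}/\ell$. Then $|O|=o(S)$. Deleting the cubes near $\partial O$ in Lemma 1(c) shows that $V\cap O$ is admissible.

Take $O=3Q$ and $\mathcal Z=\emptyset$. The resulting completion has only $o((L/\ell)^d)$ bad cells. Hence every cube has at most $(1+\epsilon_1)\theta_0L^d$ vertices of $V$ in $\omega_0$-clusters of diameter above $3\ell$. It follows that a giant of $Q$ contained in $V$ has at least $0.8\,\theta_0L^d$ vertices in each cube of $3Q$. Thus a full cube has exactly one giant $K_Q\subset V$, and the giants of adjacent full cubes intersect.

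### C. Local defects

Let $x\in V$ lie in the cell $F$. Suppose its $\omega$-cluster in $3F$ contains exactly one $\omega_0$-cluster of $3F$ with diameter at least $\ell/2$. We call that cluster the *anchor* of $x$.

An edge of $G$ is *safe* if its ends have intersecting anchors. It is a *crack* if its ends are at open distance above $\ell^{3d}$. Cracks are closed and are not safe. A vertex is *loose* if it is not in the halo of its own cube.

Define the defect of $x\in V$ by the first applicable line:
$$\operatorname{def}(x)=\begin{cases}1,&x\text{ is an end of a crack},\\ 1/s,&x\text{ is an end of an unsafe edge},\\ 1/(sL),&x\text{ is loose},\\0,&\text{otherwise.}\end{cases}$$
Put $\operatorname{def}(A)=\sum_{x\in A}\operatorname{def}(x)$. The defect vanishes in perfect cubes.

**Lemma 3.** *In the setting of Lemma 2, suppose that all cubes within distance $L$ of $U$ are perfect. Then*
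$$\operatorname{def}(A)+|A|^\beta\le C(m+sm_o+|\mathcal Z|L^{d-1}+s).\tag{7}$$
*Moreover, $\operatorname{def}(V\cap O)\le Cs|\partial O|$ for every finite union $O$ of cubes.*

*Proof.* Take any completion of $A$. Discard the ends of the $m$ boundary edges, and the vertices within $4\ell^2$ of $U$ or of the $m_o$ open boundary edges. Their total defect is at most $m+sm_o$. For each remaining vertex and its $G$-neighbors, the open paths out to distance $3\ell^2$ are unchanged by the completion.

By (F), a crack at a remaining vertex has an end in $\mathcal B$. An unsafe edge has an end in a bad cell. These vertices contribute at most $C\Gamma$.

Now let $3Q$ contain $j$ bad cells, and consider the cells $F$ with $3F\subset3Q$. If $j\le c(L/\ell)^{d-1}$, the isoperimetric inequality in a cube shows that the largest connected family of good ones omits at most $Cj^{1/\beta}\le CjL/\ell$ cells. The large $\omega_0$-clusters of this family lie in one giant. If a remaining vertex of $Q$ lies in this family, the giant contains its anchor and so lies in $A$. That vertex is therefore not loose.

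So $Q$ has at most $C\ell^dLj$ remaining loose vertices. The same bound is trivial for larger $j$. Altogether,
$$\operatorname{def}(A)\le C\Gamma+m+sm_o ,$$
and Lemma 2 gives (7).

The last assertion follows from (7) when $|\partial O|\le N^{d-1}/\ell$. Otherwise, note that $(\omega_0,\omega)$ is a completion of $V$, so (4) gives $\operatorname{def}(V)\le CN^{d-1}$. ∎

## IV. ABSENCE OF DANGLING ENDS AND BOTTLENECKS

Inequality (7) counts closed edges as well as open ones, although the ant uses only the open ones. We now convert closed contacts into open connections.

### A. Growth of neighborhoods

Give a crack *weight* 1, a safe edge weight $1/(s^2L)$, and every other edge of $G$ weight $1/s^2$. Let $U$ be as in Lemma 3, and let $X\subset V$ and $Y\subset V\setminus(U\cup X)$. Let $A_t$ be the set reached from $Y$ by paths in $G$ of weight at most $t$ that avoid $U\cup X$. Put
$$\Psi(t)=\operatorname{def}(A_t)+|Y|^\beta .$$

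**Lemma 4.** *Suppose that $A_T$ is admissible, that all vertices of $A_T\setminus Y$ are loose, and that*
$$\Psi(0)\ge C_1(|\mathcal Z|L^{d-1}+s|X|+s)$$
*for a sufficiently large constant $C_1$. Then $\Psi(T)\ge ce^{cT}\Psi(0)$.*

*Proof.* Let $\phi(t)$ be the quantity $m+sm_o$ for $A_t$, omitting edges to $X$. By (7) and the hypothesis, $\phi(t)\ge c\Psi(t)$ for $t\le T$.

An edge contributes to $\phi$ during an interval no longer than its weight. Suppose it contributes during $[t,t+1]$, with $t+2\le T$. Then its outer end $y$ lies in $A_{t+2}\setminus A_t$ and is loose. For each of the three kinds of edge, its contribution to the integral of $\phi$ is at most $2\operatorname{def}(y)$. Thus
$$c\Psi(t)\le\int_t^{t+1}\phi\le4d\,[\Psi(t+2)-\Psi(t)].$$
Iteration proves the lemma. ∎

Put $R=s^3L$. For $T\le\ell$, a *$T$-route* is a path in $G$ with at most $R$ steps, at most $T$ closed edges, and at most $s^3$ edges outside $\omega_0$. We call the edges outside $\omega_0$ *fragile*.

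Every path of weight at most $T$ can be converted into a $T$-route with the same ends, within distance $\ell^{3d}$ of itself. To do so, keep the cracks, and replace the other unsafe edges by open paths of at most $\ell^{3d}$ steps. Replace each maximal run of safe edges by a path through the anchors. Such a path is fragile only in its first and last $(3\ell)^d$ steps. If an end lies in a halo, the route can be extended to the corresponding giant within the same bounds.

### B. Sprinkling

In this subsection, all giants are understood to lie in $V$.

**Lemma 5.** *Let $T\le\ell$ and $n$ be deterministic, and put $J=\ell s^{4T}$. The following hold w.h.p.*

*(a) Two giants joined by $J$ $T$-routes with disjoint sets of fragile edges are at open distance at most $R$.*

*(b) Let $x\in V$. Suppose that the first $n$ vertices of the breadth-first search from $x$ include $J$ vertices at mutual distances above $4R$, each with a $T$-route to a giant. Then $x$ is within open distance $n+R$ of a giant.*

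*Proof.* Form $\omega_1$ by deleting each edge of $\omega\setminus\omega_0$ independently with probability $s^{-3}$. A route retains all its open edges with probability at least $1/4$. Given $J$ routes as in (a) or (b), at least $J/8$ of them therefore survive with probability at least $1/2$.

Condition on $(\omega_0,\omega_1,V)$, which determines the giants. The edges of $G\setminus\omega_1$ then have a product law with parameter at least $s^{-4}$, conditioned on the increasing event that $V$ is connected. By Harris' inequality, whatever other edges have been revealed, any $T$ unrevealed edges are all open with probability at least $s^{-4T}$.

For (a), use the conditioning data to choose $J/8$ paths of at most $R$ steps between the two giants. Choose them so that their sets of edges outside $\omega_1$ are disjoint and have size at most $T$. The probability that none of the paths is open is at most
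$$(1-s^{-4T})^{J/8}\le e^{-\ell/8}.$$

For (b), run the search from $x$. Before revealing the edges at a vertex, look for a path from that vertex to a giant with at most $R$ steps and at most $T$ edges outside $\omega_1$, none known to be closed. If there is one, *test* it by revealing those edges. Each test succeeds with conditional probability at least $s^{-4T}$, and a success gives the conclusion.

Each surviving route forces a test at a vertex within $2R$ of its start. Indeed, consider the first time the search processes a vertex of the route. Either an earlier test has revealed one of its edges, or the rest of the route is available for testing. Thus at least $J/8$ tests occur, and they all fail with probability at most $e^{-\ell/8}$.

A union bound over the polynomially many vertices and pairs of giants completes the proof. ∎

**Proposition 6.** *For a deterministic $H=S^{o(1)}$ with $H\ge R$, w.h.p. every vertex of $V$ is within open distance $H$ of a giant.*

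*Proof.* Take $T=C\ln L$. Suppose that $Y$ consists of $L^2$ vertices with no $T$-route to a giant. Apply Lemma 4 with $U=X=\emptyset$.

The set $A_T$ meets no halo, so all its vertices are loose. It has at most $L^2(3R)^d$ vertices, so it is admissible by Lemma 1(c). Also $\Psi(0)\ge L/s\gg s$, whereas $\Psi(T)\le2L^2(3R)^d$. This contradicts Lemma 4 when $C$ is large.

Fewer than $L^2$ vertices therefore lack a route. Lemma 5(b) applies to every $x$ with $n=L^2+J(9R)^d$. Take $H=n+R$, and note that $\ln J=O(\ln L\,\ln\ell)=o(\ln S)$. ∎

### C. Isoperimetric inequality

Let $\mathcal L$ be the family of cubes within distance $10H$ of an imperfect cube of $\Lambda$. By (4),
$$|\mathcal L|\le N^{d-1}S^{o(1)}.\tag{8}$$
Two full cubes form a *link* if their giants are at open distance at most $R$. A link is *exceptional* if one of its cubes is in $\mathcal L$. It is *plain* if its cubes share a face and neither is in $\mathcal L$.

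**Proposition 7.** *There are constants $\delta_1,C_2>0$ such that, w.h.p., every family $\mathcal A$ of at most $\delta_1M^d$ full cubes satisfies*
$$|\mathcal A|^\beta\le C_2n_1+L^2n_2 .\tag{9}$$
*Here $n_1$ and $n_2$ count the plain and exceptional links leaving $\mathcal A$.*

*Proof.* Suppose that (9) fails. Let $n$ be the number of boundary faces of the union of $\mathcal A$, so that $|\mathcal A|^\beta\le n\le2d|\mathcal A|$. Take $T=C\ln\ell$, so that $J=L^{o(1)}$.

Let $U$ be the union of $7Q$ over all cubes $Q$ belonging to the $n_1$ plain links. Put into $X$ the vertices of $V\cap7Q$ for all cubes $Q$ belonging to the $n_2$ exceptional links.

Next consider each unlinked pair of full cubes $Q\in\mathcal A$, $Q'\notin\mathcal A$ within distance $2R$. There are at most $ns^{O(1)}$ such pairs. For each, choose a maximal family of $T$-routes between their giants with disjoint fragile sets. By Lemma 5(a), it has fewer than $J$ members. Add to $X$ the vertices of $V$ within $2\ell^{3d}$ of these fragile edges. Then
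$$|\mathcal Z|\le Cn_1,\qquad |X|\le Cn_2L^d+nL^{o(1)}.$$
Let $Y$ be the union of the halos of $\mathcal A$, with $U\cup X$ removed.

*The set $A_T$ meets no halo of a cube outside $\mathcal A$.* Consider a path of weight at most $T$ from the halo of $Q\in\mathcal A$ to that of $Q'\notin\mathcal A$. There are three cases.

- If $Q,Q'$ are unlinked, its route shares a fragile edge with the maximal family. The path then meets $X$.
- If they form an exceptional link, the path starts in $X$.
- Otherwise all cubes near the path are perfect and full. A chain of adjacent cubes from $Q$ to $Q'$ along the path contains a link leaving $\mathcal A$. The path then meets $U\cup X$.

This proves the claim. In particular, all vertices of $A_T\setminus Y$ are loose.

*The set $A_T$ is admissible.* In Lemma 1(c), delete the at most $n_1+n_2\le\delta_1^\beta M^{d-1}$ cubes of $\mathcal A$ from which these links start. For small $\delta_1$, the family $\mathcal N$ is disjoint from $\mathcal A$. Its halos form the required connected set.

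*Initial value.* For large $C_2$, we have $|Y|\ge c|\mathcal A|L^d$, and at least $n/2$ boundary faces border a cube that is not full. In each such cube, the giant of the neighboring cube of $\mathcal A$ has at least $0.8\,\theta_0L^d$ loose vertices. Only a small fraction of all these vertices lie in $U\cup X$. Hence
$$\Psi(0)\ge c|\mathcal A|^\beta L^{d-1}+c\,nL^{d-1}/s .$$
Since (9) fails, the remaining hypothesis of Lemma 4 holds when $C_2$ is large.

*Final value.* Let $O$ be the union of the cubes within $2R$ of $\mathcal A$. Then $A_T\subset O$ and $|\partial O|\le Cs^{3d}nL^{d-1}$. Lemma 3 gives $\Psi(T)\le Cs^{3d+1}nL^{d-1}$.

Thus $\Psi(T)/\Psi(0)\le Cs^{3d+2}$. This contradicts Lemma 4 when the constant in $T$ is large. ∎

## V. SCALING FOR THE SUBDOMINANT EIGENVALUES

It suffices to work along a sequence of configurations satisfying the preceding estimates and the instances of (LLN) used below. Translate the crystal to $N\Omega$.

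### A. Upper bound

For smooth compactly supported $u$, put
$$f(x)=u(x/N)+N^{-1}\sum_i\partial_iu(x/N)\,\chi^i_x ,$$
where $\chi^i$ nearly attains the infimum in (K5) for $\xi=e_i$. All gradients of $f$ are $O(1/N)$. Lemma 1(a) and (LLN) give, for arbitrarily small $\eta>0$,
$$N^{2-d}\mathcal E(f)\le(\theta D+\eta)\int_\Omega|\nabla u|^2+o(1),\qquad N^{-d}\sum_xz_xf(x)^2\to z\theta\int_\Omega u^2 .$$
Such $u$ are dense in $H^1(\Omega)$. The min–max principle yields
$$\limsup N^2(1-\lambda_k)\le D\mu_k/z .\tag{10}$$

### B. Absence of localized modes

Let $f=f_S$ satisfy $\sum f^2\le CS$ and $\mathcal E(f)\le CN^{d-2}$. Let $g(Q)$ be the mean of $f$ over $K_Q$ if $Q$ is full, and zero otherwise. Let $\pi(x)$ be the cube of $x$ if that cube is outside $\mathcal L$. Otherwise, let $\pi(x)$ be a cube supplied by Proposition 6.

Write $\nabla g$ for the difference of $g$ across a link. By (K4),
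$$L^{d-2}\sum_{\rm plain}|\nabla g|^2+L^{-2}\sum_{x\notin\mathcal L}\big(f(x)-g(\pi(x))\big)^2\le C\mathcal E(f).\tag{11}$$
Summation along open paths of length $S^{o(1)}$ gives
$$\sum_{\rm exceptional}|\nabla g|^2+\sum_{x\in\mathcal L}\big(f(x)-g(\pi(x))\big)^2\le S^{o(1)}\mathcal E(f).\tag{12}$$

Write $\|g\|_r=(M^{-d}\sum_Q|g(Q)|^r)^{1/r}$, so that $\|g\|_2\le C$. For a large constant $t$, the function $g_1=(|g|-t)_+$ is supported on at most $\delta_1M^d$ cubes. Apply (9) to the level sets of $g_1^2$, integrate over the level, and use the Cauchy–Schwarz inequality with (11) and (12). This gives
$$\|g_1\|_{2/\beta}^2\le C\|g_1\|_2+S^{o(1)}\|g_11_{\mathcal L'}\|_2 ,$$
where $\mathcal L'$ consists of the cubes within $2H$ of $\mathcal L$. By (8) and Hölder's inequality, the last term is at most $N^{-1/(2d)}S^{o(1)}\|g_1\|_{2/\beta}$. Therefore $\|g\|_{2/\beta}\le C$.

Each cube is the image under $\pi$ of at most $L^d$ vertices outside $\mathcal L$, and of at most $S^{o(1)}$ vertices in all. Another use of Hölder's inequality, with (8), (11) and (12), gives
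$$S^{-1}\sum_{x\in E}f(x)^2\le C(|E|/S)^{1/d}+o(1)\qquad\text{for all }E\subset V.\tag{13}$$
Thus a slow mode cannot concentrate on a small part of the cluster.

### C. Lower bound

First suppose that $f$ is also uniformly bounded. Regard $g$ as a step function on $\Omega$, with steps of side $1/M$. Locally, its distributional gradient has three parts.

- Jumps between full and non-full cubes have total variation $o(1)$, by Lemma 1(b).
- Jumps across exceptional links have total variation at most $N^{-1/2}S^{o(1)}$, by (8) and (12).
- Difference quotients across plain links are bounded in $L^2$, by (11).

By compactness in $BV$, a subsequence of $g$ converges in $L^2(\Omega)$ to some $u\in H^1(\Omega)$. For fixed $v\in\mathbb Z^d$, consider $M[g(Q+Lv)-g(Q)]$, set to zero unless all cubes within distance $|v|L$ of $Q$ are full and outside $\mathcal L$. These quotients converge weakly to $v\cdot\nabla u$ in the interior of $\Omega$.

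Let $p_t$ be the kernel of the rate-one walk on $V$, and take $t=r^2L^2$ with $r$ fixed. The spectral theorem gives
$$\mathcal E(f)\ge\frac1{2t}\sum_{x,y}p_t(x,y)(f(x)-f(y))^2 .$$
Keep only $x,y$ outside $\mathcal L$, and let $p_t(Q,Q')$ be the sum of $p_t(x,y)$ over $x\in V\cap Q$ and $y\in V\cap Q'$. Using (11), we obtain for $0<\eta<1$
$$\Big(1+\frac{C}{\eta r^2}\Big)\mathcal E(f)\ge\frac{1-\eta}{2t}\sum_{Q,Q'\notin\mathcal L}p_t(Q,Q')\,(g(Q)-g(Q'))^2 .$$

Let $\kappa_r(v)$ be the probability that a uniform point of the unit cube, displaced by a centered Gaussian of covariance $2Dr^2$ times the identity, lands in the unit cube translated by $v$. Apply (K5) to walks that stay within distance $O(L)$, and then apply (LLN). For all but $o(M^d)$ cubes of the crystal,
$$p_t(Q,Q+Lv)\ge(1-\eta)\theta L^d\kappa_r(v)\qquad(|v|\le r^2).$$
Also $\sum_{|v|\le r^2}\kappa_r(v)v_iv_j/(2r^2)\to D\delta_{ij}$ as $r\to\infty$. Weak lower semicontinuity, followed by $r\to\infty$ and $\eta\to0$, gives
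$$\liminf N^{2-d}\mathcal E(f)\ge\theta D\int_\Omega|\nabla u|^2 .\tag{14}$$

For unbounded $f$, apply this argument to its truncations. Truncation lowers the energy, and by (13) it changes $f$ by an arbitrarily small amount in mean square. So subsequential convergence and (14) remain valid. Lemma 1(a), (LLN), (11) and (13) also give
$$N^{-d}\sum_xz_xf(x)^2\to z\theta\int_\Omega u^2 .$$

Apply these conclusions to the first $k+1$ orthonormal eigenvectors and their linear combinations. Their energies are bounded by (10). Their limits span a $(k+1)$-dimensional subspace of $H^1(\Omega)$. By (14) and the min–max principle,
$$\liminf N^2(1-\lambda_k)\ge D\mu_k/z .$$
Together with (10) and the Appendix, this proves the Theorem. ∎

## VI. SUMMARY

We have proved the supercritical law $|\ln\lambda_1|\sim S^{-2/d}$ predicted in [1], for bond clusters of exactly $S$ sites, in every dimension $d\ge2$ and at every $p_c<p<1$. Equation (1) gives its amplitude and the limit of each subdominant eigenvalue. The ratios $\ln\lambda_k/\ln\lambda_1$ converge to $\mu_k/\mu_1$. They are the same for both ants and depend only on the Wulff shape. Estimates that remain uniform as $p\downarrow p_c$ would be needed to obtain the full crossover function.

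## APPENDIX: REGULARITY OF THE CLUSTER SIZE DISTRIBUTION

**Lemma 8.** *Let $n\to\infty$ through regular sizes, and let $1\le a=o(n)$. There is an integer $j\in[ca,a]$ with*
$$\ln q_{n+j}\ge\ln q_n-o(a^\beta)-C\ln n .$$

*Proof.* We use Secs. II–IV with $n$ in place of $S$. Put $\kappa=1/(2d(d+1))$.

**Small increments, $a\le n^{\beta+\kappa}$.** Call a vertex $x\ne0$ of even parity a *slot* if all its edges other than $\{x,x+e_1\}$ are closed. Given all other edges, these slot edges are independent. Hence $|V|$ is the sum of the size $n_0$ obtained by closing them and a binomial variable with parameters $m,p$. Here $m$ counts the slots whose edge leads to that smaller cluster.

By (LLN), $m\ge cn$ w.h.p. Write $b_m$ for the binomial law. Some pair $(n_0,m)$ with $cn\le m\le n$, of probability $\rho$, therefore satisfies
$$\rho\,b_m(y)\ge q_n/n^3,\qquad y=n-n_0 .$$
Moreover, $q_{n+j}\ge\rho\,b_m(y+j)$ for every $j$. By (2), $y-pm=o(n)$.

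Put $\Delta=(y-\lfloor pm\rfloor)_+$. Binomial ratios give $q_{n-\Delta}\ge cq_nn^{-3}e^{c\Delta^2/n}$. Comparison with (5) gives $\Delta\le Cn^{d/(d+1)}$. Consequently,
$$\ln q_{n+a}\ge\ln q_n-3\ln n-Ca(a+\Delta)/n .$$
The last term is at most $Ca\,n^{-1/(d+1)}=o(a^\beta)$.

**Large increments, $a>n^{\beta+\kappa}$.** We insert a slab into the lattice. Its thickness $h$ is a multiple of $L$ comparable to $a/N^{d-1}$, so $h\ge cN^{d\kappa}$.

By Lemma 1(a), (4), (8) and averaging, some plane between two rows of cubes has the following properties.

- The row below it has between $cM^{d-1}$ and $CM^{d-1}$ full cubes.
- This row has at most $CM^{d-2}$ unsound pairs.
- At most $N^{d-2}n^{o(1)}$ cubes of $\mathcal L$ lie within $5H$ of it.

Fix a plane for which these properties and the estimates of Secs. III and IV hold with $P_n$-probability at least $c/n$. Discard the edges crossing it, shift the upper half-space by $h$, and fill the gap with independent edges. The new configuration again has the product law.

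Let $\Pi$ be the part of the slab above the full cubes of the lower row. Require its lateral boundary edges to be closed. Also require the edges at both faces of the slab to be closed in every column that ends in a cube of $\mathcal L$. The conditional probability of these requirements is at least
$$\exp\big(-ChN^{d-2}-N^{d-2}n^{o(1)}\big)\ge e^{-Ca/N}.$$

*Upper bound on the size.* A path from $V$ can enter the slab only in $\Pi$. It can leave $\Pi$ only through a perfect full cube. There it reaches either $V$ or a cluster of diameter below $\ell$ on one side of the slab, from which it can return only to $\Pi$. So every new cluster meeting $V$ has at most $n+ChN^{d-1}$ vertices.

*Connections through the slab.* Consider a plain link across the plane, and its column in the slab. By (K3), with probability tending to one, every such column has a crossing cluster of density at least $\theta/2$ that contains all its open paths of diameter $\ell/2$.

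The crossing cluster of each end cube touches its face in every square of side $\ell$. From a given contact point, an open path enters the column to distance $\ell/2$ with probability at least $c\ell^{1-d}$, by (K3) and translation invariance. There are $c(L/\ell)^{d-1}$ independent trials. So, with probability tending to one, every such column joins the crossing clusters of its two end cubes. For every other plain link, the crossing clusters of the two cubes remain joined inside their union.

*Lower bound on the size.* In the graph of plain and exceptional links, delete the cubes of $\mathcal L$ within $5H$ of the plane. Let $\mathcal N'$ be the component containing the family of Lemma 1(c). Proposition 7 applies to the full cubes outside $\mathcal N'$, and shows that their number is at most
$$\big(N^{d-2}n^{o(1)}\big)^{1/\beta}=o(M^{d-1}).$$
The remaining exceptional links are too far from the plane to be affected. So the cubes of $\mathcal N'$ remain joined in one cluster.

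By Proposition 6, this cluster contains every $x\in V$ farther than $3H$ from the plane with $\pi(x)\in\mathcal N'$. It thus loses at most $N^{d-1}n^{o(1)}$ vertices of $V$, and it gains at least $chN^{d-1}$ in the columns.

For a suitable constant in the choice of $h$, its size lies in $[n+ca,n+a]$. Fixing its size and one of its vertices costs a power of $n$. Since $a/N=o(a^\beta)$, the lemma follows. ∎

We can now prove (5) for all large $S$. Choose $\delta$ so small that
$$\tau(S^\beta-n^\beta)\le\tfrac12\epsilon_0(S-n)^\beta\qquad\text{for }(1-2\delta)S\le n\le S .$$
In this range, let $n$ maximize $\ln q_n-\epsilon_0(S-n)^\beta$. By (2), $a=S-n=o(S)$. Since $x\mapsto x^\beta$ is subadditive, maximality shows that $n$ is regular.

If $a\ge1$, take $j$ from Lemma 8. Maximality gives
$$\ln q_{n+j}\le\ln q_n-\epsilon_0\big[a^\beta-(a-j)^\beta\big]\le\ln q_n-c\epsilon_0a^\beta .$$
Comparing the two bounds yields $a^\beta\le C\ln S$, and hence $a\le C\ell$. By (K2), $q_S\ge e^{-C\ell}q_n$. For $0\le a'\le\delta S$, maximality finally gives
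$$q_{S-a'}\le q_ne^{\epsilon_0a'^\beta}\le q_S\,e^{\epsilon_0a'^\beta+C\ell},$$
which implies (5). ∎
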